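\documentclass[aps,prd,preprint]{revtex4}
\usepackage{bm}
\usepackage{braket}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Nonadiabatic Cosmological Birefringence and a Sum Rule for the Geometric Phase of Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homogeneous axion field with arbitrary time dependence in the flat FRW universe, we obtain the geometric phase of photons and a dispersion relation for the birefringence angle, both exact in the coupling and at all frequencies. If $\Delta\theta$ is the standard rotation angle, the adiabatic noncyclic geometric phase per unit helicity is $\Delta\theta-\arctan\Delta\theta$, and a sum rule equates it to the integrated helicity asymmetry of the photons that the axion creates from the vacuum. We prove that the true rotation never differs from $\Delta\theta$ by more than $V^3/3$, where $V$ is the total variation of $\theta$, and that for $V\le1/3$ the exact worst case is the geometric phase $V-\arctan V$. The sum rule and the bounds also hold for planar axion walls, and the sum rule extends to time-dependent Tellegen media, where it measures a hyperbolic area.
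\end{abstract}

\maketitle

\section{Introduction}

Light pseudoscalars, introduced to explain the absence of strong CP violation \cite{PQ}, are now among the leading candidates for the dark sector of the universe \cite{Marsh}. Their coupling to the electromagnetic field distinguishes the two photon helicities. When the axion field varies little over a period of the wave, the plane of polarization turns by an angle $\Delta\theta$ proportional to the change of the field between emission and detection \cite{CFJ,HS,Fedderke}. Polarization data from the cosmic microwave background hint at a rotation of a few tenths of a degree \cite{MK}.

Such a rotation invites a description in terms of Berry's phase \cite{Berry} and its extension to open paths \cite{SB,MS,Pati}. Baggio et al.\ \cite{Baggio} found the Berry curvature of photon states on the space of electromagnetic couplings. Hoseini and Mehrafarin \cite{HM} showed that, in the adiabatic limit, a state with $n^{(\pm)}$ photons of helicity $\pm$ acquires the phase $(n^{(+)}-n^{(-)})\Delta\theta$, which they identified as a noncyclic geometric phase. Later Berry phase treatments \cite{Cao,Gamboa} also work in a regime where the photon number is conserved.

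Beyond this regime, the known results concern expansions or particular profiles. McDonald and Ventura \cite{MV} carried geometric optics to higher orders in the coupling. Scattering by axion walls goes back to \cite{Huang,Ganoulis}. Blasi \cite{Blasi} showed that in the first Born approximation a wall rotates the polarization by $\Delta\theta$ at every frequency and reflects both helicities equally. A sharp interface gives the rotation $\arctan\Delta\theta$, familiar from topological insulators \cite{QHZ}. Kaloper \cite{Kaloper} interpreted the exact thin-wall rotation as a Pancharatnam phase and treated finite thickness in the Born approximation. At the other extreme, an axion rolling steadily during inflation amplifies one helicity exponentially \cite{AS}.

In this work we assume neither slow variation, nor weak coupling, nor any particular history of the axion. We derive the exact geometric phase, Eq.~(\ref{exactphase}), whose adiabatic limit contains an end-point term missing from \cite{HM}. We then show that the rotation at every frequency is fixed by $\Delta\theta$ and the helicity asymmetry of photon creation, Eq.~(\ref{disp}), and that this asymmetry integrates to the adiabatic geometric phase, Eq.~(\ref{sumrule}). Lastly, we bound the error of the standard angle by (\ref{boundA}), (\ref{boundB}) and (\ref{boundC}), which replace the first-order statement of \cite{Blasi} by nonperturbative inequalities with optimal constants. Throughout, the axion is a classical background and plasma effects are ignored.

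Some of our tools come from one-dimensional scattering theory. The mode equation has an energy-dependent potential of the type studied in \cite{JJ}, and we use the method of trace identities \cite{ZF,FT} and the Jost--Pais determinant \cite{JP}. The closest mathematical precedent for the sum rule that we know is the trace identity for the momentum of the classical Heisenberg magnet, which is the area enclosed by a closed curve on the sphere \cite{FT}. Ours is its counterpart for open curves in the hyperbolic plane. This becomes apparent in the Tellegen medium \cite{Tellegen}, proposed as an analogue system in \cite{HM}.

Section \ref{sec:quant} sets up the exact evolution of the photon operators. Section \ref{sec:phase} derives the geometric phase, the dispersion relation and the sum rule. Section \ref{sec:bounds} proves the bounds, and section \ref{sec:analogue} treats walls and Tellegen media.

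\section{Exact evolution of the quantized field in flat FRW spacetime}\label{sec:quant}

In conformal time $\eta$ the scale factor drops out of the Lagrangian density, which reads ($\hbar=c=1$)
\begin{equation}
\mathcal L=\tfrac12(\bm E^2-\bm B^2)+2\theta\,\bm E\cdot\bm B,\qquad \bm E=-\dot{\bm A},\quad \bm B=\nabla\times\bm A .
\end{equation}
In the notation of \cite{HM}, $\theta=\beta\phi/M$, with $\phi$ the axion field. We let $\theta(\eta)$ be any twice continuously differentiable function between emission, $\eta=0$, and detection, $\eta=\eta_0$, and define
\begin{equation}
\Delta\theta=\theta(\eta_0)-\theta(0),\qquad V=\int_0^{\eta_0}|\dot\theta|\,d\eta,\qquad G(x)=x-\arctan x .
\end{equation}

The momentum conjugate to the transverse potential $\bm A$ is $-\bm D$, where $\bm D=\bm E+2\theta\bm B$. We expand the fields in a periodic box in modes of wave vector $\bm k$ and helicity $\lambda=\pm$, on which the curl acts as $\lambda k$. Then $\hat B_{-\bm k}=\hat B_{\bm k}^\dag$, $\hat D_{-\bm k}=\hat D_{\bm k}^\dag$ and $[\hat D_{\bm k},\hat B_{\bm k}^\dag]=i\lambda k$. The annihilation operators, and the Hamiltonian of a pair $\pm\bm k$ of given helicity, are
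\begin{equation}\label{c}
\hat c_{\bm k}(\theta)=\frac{\hat D_{\bm k}-2\theta\hat B_{\bm k}+i\lambda\hat B_{\bm k}}{\sqrt{2k}},\qquad
\hat H=k\left(\hat c_{\bm k}^\dag\hat c_{\bm k}+\hat c_{-\bm k}^\dag\hat c_{-\bm k}+1\right).
\end{equation}
This is the generalized oscillator of \cite{HM}, written in terms of traveling waves.

From (\ref{c}) we have $\partial_\theta\hat c_{\bm k}=\partial_\theta\hat c^\dag_{-\bm k}=i\lambda(\hat c_{\bm k}-\hat c^\dag_{-\bm k})$. The Heisenberg operators are therefore
\begin{equation}\label{bog}
\hat c_{\bm k}|_\eta=u_\lambda\,\hat c_{\bm k}|_0+v_\lambda^\star\,\hat c_{-\bm k}^\dag|_0,\qquad
\hat c^\dag_{-\bm k}|_\eta=v_\lambda\,\hat c_{\bm k}|_0+u_\lambda^\star\,\hat c_{-\bm k}^\dag|_0,
\end{equation}
where $(u_\lambda,v_\lambda)$ is the solution, at $g=\lambda$, of
\begin{equation}\label{uv}
\dot u=-iku+ig\dot\theta\,(u-v),\qquad \dot v=ikv+ig\dot\theta\,(u-v),\qquad u(0)=1,\quad v(0)=0 .
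\end{equation}
We shall also need (\ref{uv}) for complex $k$ and $g$. For real $g$ it gives
\begin{equation}\label{flux}
\frac{d}{d\eta}\left(|u|^2-|v|^2\right)=2\im k\,\left(|u|^2+|v|^2\right).
\end{equation}
Thus $|u_\lambda|^2=1+|v_\lambda|^2$ for real $k$, and we may write
\begin{equation}
u_\lambda(\eta_0)=\sqrt{1+N_\lambda(k)}\;e^{-ik\eta_0+i\varphi_\lambda(k)},
\end{equation}
with the phase followed continuously from $\eta=0$. Here $N_\lambda=|v_\lambda(\eta_0)|^2$ is the number of photons created per mode from the vacuum.

For a beam sent along $\bm k$, the two circular components of the forward wave are multiplied by $u_\pm$. Its polarization is thus governed by
\begin{equation}
\psi(k)=\frac{\varphi_+-\varphi_-}{2},\qquad \Lambda(k)=\ln\frac{1+N_+}{1+N_-}.
\end{equation}
The axis of the polarization ellipse turns by $\psi$, which is the exact birefringence angle. A linearly polarized beam also acquires the degree of circular polarization $\tanh(\Lambda/2)$.

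We next establish the behavior at large $|k|$. Let $g=\pm1$ and $\im k\ge0$. By (\ref{flux}), $u$ never vanishes and $w=v/u$ satisfies $|w|<1$. Equations (\ref{uv}) become
\begin{equation}\label{ric}
\dot w=2ikw+P,\qquad P=ig\dot\theta\,(1-w)^2,\qquad
\frac{d}{d\eta}\ln\left(e^{ik\eta}u\right)=ig\dot\theta\,(1-w).
\end{equation}
Write $w(\eta)=\int_0^\eta e^{2ik(\eta-\eta')}P\,d\eta'$ and integrate by parts. The exponential has modulus at most one, and $dP/d\eta=\partial_\eta P+(2ikw+P)\,\partial_wP$, where $P$ and its partial derivatives are bounded. Hence $|w(\eta)|\le C/|k|+C\int_0^\eta|w|\,d\eta'$, with $C$ independent of $k$. Gronwall's inequality yields
\begin{equation}\label{large}
|w(\eta)|\le Ce^{C\eta_0}/|k|\qquad(0\le\eta\le\eta_0,\ \im k\ge0).
\end{equation}
Slowing the history to $\theta(\epsilon\eta)$ is equivalent to replacing $k$ by $k/\epsilon$. Large $k$ is therefore the adiabatic limit, and in it (\ref{ric}) gives $\varphi_\lambda\to\lambda\Delta\theta$ and $\psi\to\Delta\theta$.

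\section{Geometric Phase and the Birefringence Sum Rule}\label{sec:phase}

The gauge and reparametrization invariant phase of an evolving state is \cite{MS}
\begin{equation}\label{MS}
\Gamma=\arg\braket{\Psi(0)|\Psi(\eta_0)}+\int_0^{\eta_0}\bra{\Psi}\hat H\ket{\Psi}d\eta .
\end{equation}
As in \cite{HM}, we use the Schr\"odinger picture in which $\bm A$ and its conjugate momentum are time independent. Consider one helicity, and let $\ket{\Psi(0)}$ be a number state of the modes $\pm\bm k$ with $n$ photons in total. By (\ref{bog}), the mean energy is $k(n+1)(1+2|v_\lambda|^2)$.

To find the overlap, we express $\hat H$ through the operators (\ref{c}) taken at $\theta(0)$. It is a linear combination of the $su(1,1)$ generators $\hat n+1$, $\hat c_{\bm k}\hat c_{-\bm k}$ and $\hat c^\dag_{\bm k}\hat c^\dag_{-\bm k}$, with no additional constant. The evolution operator thus has the form $\hat U=\hat S\,e^{i\vartheta(\hat n+1)}$, where $\hat S=\exp(\zeta\hat c^\dag_{\bm k}\hat c^\dag_{-\bm k}-\zeta^\star\hat c_{\bm k}\hat c_{-\bm k})$. The diagonal elements of $\hat S$ are real, because $\zeta$ can be made real by rephasing the number states. If the mode $-\bm k$ is empty, they equal $(\cosh|\zeta|)^{-n-1}>0$. The overlap is therefore $e^{i(n+1)\vartheta}$ times a real factor.

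The coefficient of $\hat c_{\bm k}$ in $\hat U^\dag\hat c_{\bm k}\hat U$ is $e^{i\vartheta}\cosh|\zeta|$. Since $\hat c_{\bm k}(\theta(0))=\hat c_{\bm k}(\theta(\eta_0))-\Delta\theta\,\partial_\theta\hat c_{\bm k}$, Eq.~(\ref{bog}) shows that the same coefficient is $u_\lambda-i\lambda\Delta\theta(u_\lambda-v_\lambda)$, evaluated at $\eta_0$. This determines $\vartheta$. Substituting in (\ref{MS}) and adding the two helicities, we obtain $\Gamma=\sum_\lambda(n^{(\lambda)}+1)\gamma_\lambda$, where
\begin{equation}\label{exactphase}
\gamma_\lambda(k)=\varphi_\lambda+\arg\left[1-i\lambda\Delta\theta\,\bigl(1-w_\lambda(\eta_0)\bigr)\right]+2k\int_0^{\eta_0}|v_\lambda|^2d\eta .
\end{equation}
This holds modulo $2\pi$ for a beam, and modulo $\pi$ for any number state with nonzero overlap. By (\ref{large}), $w_\lambda$ and the last term are $O(1/k)$. The adiabatic limit is consequently
\begin{equation}\label{adphase}
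\Gamma^{\rm ad}=\left(n^{(+)}-n^{(-)}\right)G(\Delta\theta).
\end{equation}
The phase found in \cite{HM} is the term $\Delta\theta$ in $G$. It is the integral of the Berry connection in the basis (\ref{c}), and it correctly gives the adiabatic rotation. The term $-\arctan\Delta\theta$ comes from the overlap of the initial and final eigenstates, and is required by the invariant definition (\ref{MS}).

We now show that $G$ also controls evolutions that are far from adiabatic. The two helicities can be joined into one analytic function,
\begin{equation}
f(\kappa)=e^{i\kappa\eta_0-i\Delta\theta}\,u(\eta_0)\big|_{k=\kappa,\ g=1}.
\end{equation}
It is entire, because (\ref{uv}) is a linear system on a finite interval with coefficients linear in $k$. For real parameters, complex conjugation of (\ref{uv}) sends $(k,g)$ to $(-k,-g)$. Hence, for $k>0$,
\begin{equation}\label{boundary}
\ln f(\lambda k)=\tfrac12L_\lambda(k)+i\left[\lambda\varphi_\lambda(k)-\Delta\theta\right],\qquad L_\lambda=\ln(1+N_\lambda).
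\end{equation}
By (\ref{flux}), $f$ has no zeros in $\im\kappa\ge0$, however strong the amplification. By (\ref{ric}) and (\ref{large}), $\ln f=-i\int_0^{\eta_0}\dot\theta\,w\,d\eta$ is $O(1/|\kappa|)$ there. Applying Cauchy's theorem to $\ln f(p)/(p-\kappa)$ in the upper half plane, we find for real $\kappa$
\begin{equation}\label{hilbert}
\im\ln f(\kappa)=-\frac1\pi\,\mathcal P\!\int_{-\infty}^\infty\frac{\ln|f(p)|}{p-\kappa}\,dp ,
\end{equation}
where $\mathcal P$ denotes the principal value. With (\ref{boundary}), this reads
\begin{equation}
\varphi_\lambda(k)=\lambda\Delta\theta-\frac1{2\pi}\,\mathcal P\!\int_0^\infty\left[\frac{L_\lambda(p)}{p-k}-\frac{L_{-\lambda}(p)}{p+k}\right]dp .
\end{equation}
Half the difference of the two phases is
\begin{equation}\label{disp}
\psi(k)=\Delta\theta-\frac1{2\pi}\,\mathcal P\!\int_0^\infty\frac{p\,\Lambda(p)}{p^2-k^2}\,dp .
\end{equation}
The whole correction to the standard angle is thus determined by the spectrum of circular polarization.

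At $\kappa=0$, Eq.~(\ref{uv}) keeps $u-v=1$, so $u(\eta_0)=1+i\Delta\theta$ for every history. It follows that $\psi(0)=\arctan\Delta\theta$ and $\im\ln f(0)=-G(\Delta\theta)$. Equation (\ref{hilbert}) then gives
\begin{equation}\label{sumrule}
\frac1{2\pi}\int_0^\infty\frac{dk}{k}\,\ln\frac{1+N_+(k)}{1+N_-(k)}=\Delta\theta-\arctan\Delta\theta .
\end{equation}
The integral converges absolutely, since $\Lambda=O(k)$ at small $k$ by analyticity and $\Lambda=O(k^{-2})$ at large $k$ by (\ref{large}). This is our first main result. The spectra $N_\pm$ depend on the entire history of the axion, but their integrated asymmetry equals the adiabatic geometric phase (\ref{adphase}) per unit helicity. Slowing the axion only moves the asymmetry to longer wavelengths. If the axion returns to its initial value, an excess of one helicity in some band must be exactly compensated in other bands.

Two limits serve as checks. To third order in the coupling, (\ref{uv}) gives $N_\lambda=|\int\dot\theta\,e^{2i\lambda\theta-2ik\eta}d\eta|^2$, so that
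\[
\Lambda\simeq8\iint_{\eta>\eta'}\dot\theta(\eta)\dot\theta(\eta')\,[\theta(\eta)-\theta(\eta')]\sin2k(\eta-\eta')\,d\eta\,d\eta' .
\]
Integration over $dk/k$ replaces the sine by $\pi/2$, and the remaining integral is $\Delta\theta^3/6$. The left side of (\ref{sumrule}) is then $\Delta\theta^3/3$, as required. For large $\Delta\theta$, take steady roll during inflation, with $\theta$ advancing by $\xi$ per $e$-fold. Each $e$-fold adds a unit interval of $\ln k$, so (\ref{sumrule}) calls for $\Lambda=2\pi\xi$. This is the known amplification $e^{2\pi\xi}$ \cite{AS}. The sum rule remains exact when the roll is not steady, for instance when backreaction makes the velocity of the homogeneous field oscillate.

\section{Sharp Bounds on the Rotation Angle}\label{sec:bounds}

We now ask how far $\psi(k)$ can be from $\Delta\theta$ when only $V$ is known. From (\ref{ric}),
\begin{equation}\label{dev}
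\Delta\theta-\psi=\int_0^{\eta_0}\dot\theta\,\re W\,d\eta,\qquad W=\frac{w_++w_-}{2}=\frac{X}{u_+u_-},
\end{equation}
where $X=\frac12(v_+u_-+u_+v_-)$. The terms containing $k$ cancel in the derivative of $X$, leaving $\dot X=i\dot\theta(u_+v_--v_+u_-)$. Put $|u_\lambda|=\cosh r_\lambda$, $|v_\lambda|=\sinh r_\lambda$ and $r=(r_++r_-)/2$. By (\ref{uv}), $|v_\lambda|$ changes at a rate of at most $|\dot\theta||u_\lambda|$. Therefore
\[
|\dot r|\le|\dot\theta|,\qquad |\dot X|\le|\dot\theta|\sinh2r,\qquad |u_+u_-|\ge\cosh^2r .
\]
Let $\ell=\int_0^\eta|\dot\theta|\,d\eta'$, and consider an instant with values $(\ell,r)$. At any earlier instant, with values $(\ell',r')$, we have $r'\le\min(\ell',\,r+\ell-\ell')$. Integrating $\sinh2r'$ over $\ell'$ gives $|X|\le\cosh(\ell+r)-\cosh^2r$. By the Cauchy--Schwarz inequality,
\[
1+|W|\le\frac{\cosh(\ell+r)}{\cosh^2r}\le\frac{\cosh\ell}{\cosh r}+\tanh r\,\sinh\ell\le\sqrt{\cosh2\ell}.
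\]
For $\ell\le1$, the power series shows that $\cosh2\ell\le1+2\ell^2+(\cosh2-3)\ell^4\le(1+\ell^2)^2$. Thus $|W|\le\ell^2$, and this is also true for $\ell>1$ because $|W|<1$. Inserting it in (\ref{dev}), we obtain
\begin{equation}\label{boundA}
|\psi(k)-\Delta\theta|\le\tfrac13V^3\qquad\text{for every history and every }k .
\end{equation}
A monotonic history has $|\psi(0)-\Delta\theta|=G(V)=V^3/3+O(V^5)$, so the constant cannot be lowered.

To find the exact extremes, we fix a real $k$ and study $F(g)=e^{ik\eta_0}u(\eta_0)$ as a function of the coupling. Since $u\ne0$ for all real $g$ and all $\eta$, the phases $\varphi_\pm$ equal $\arg F(\pm1)$, continued along the real axis from $F(0)=1$.

Replace $\theta$ by a staircase with jumps $\delta_j=\theta(\eta_j)-\theta(\eta_{j-1})$ at the points of a partition of the time interval. This preserves $\Delta\theta$ and does not increase the total variation. Across a jump we solve $du/d\theta=dv/d\theta=ig(u-v)$, which adds $ig\delta_j(u-v)$ to both $u$ and $v$. As the partition is refined, the resulting product of matrices converges to the solution of (\ref{uv}), uniformly for $-1\le g\le1$. As $|F|\ge1$ there, $\psi$ converges too, and it suffices to treat staircases.

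When the product is expanded, each set of jumps $j_1<\dots<j_m$ contributes to $F$ the term
\[
(ig)^m\,\delta_{j_1}\cdots\delta_{j_m}\prod_{a=1}^{m-1}\left[1-e^{2ik(\eta_{j_{a+1}}-\eta_{j_a})}\right].
\]
The last product is the determinant of the matrix $e^{ik|\eta_{j_a}-\eta_{j_b}|}$. Indeed, that matrix becomes triangular when $e^{ik(\eta_{j_{a+1}}-\eta_{j_a})}$ times its original row $a$ is subtracted from row $a+1$. The expansion is therefore a sum of principal minors, which gives the Jost--Pais form
\begin{equation}
F(g)=\det(1+igT)=\prod_j(1+igz_j),\qquad T_{jl}=|\delta_j|^{1/2}e^{ik|\eta_j-\eta_l|}|\delta_l|^{1/2}\operatorname{sgn}\delta_l .
\end{equation}
The trace of $T$ and Schur's inequality constrain its eigenvalues $z_j$ by
\begin{equation}\label{schur}
\sum_jz_j=\Delta\theta,\qquad\sum_j|z_j|^2\le\sum_{j,l}|T_{jl}|^2\le V^2 .
\end{equation}
We discard vanishing eigenvalues. None of the others is purely imaginary, because $F$ has no real zeros.

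Suppose first that $\theta$ is nondecreasing. The Hermitian part of $T$, namely $\sqrt{\delta_j\delta_l}\cos k(\eta_j-\eta_l)$, is then positive semidefinite, so $\re z_j>0$. The contribution of an eigenvalue $z$ to $\psi$ is
\[
\tfrac12\arg\frac{1+iz}{1-iz}=\tfrac12\arg\left(1-|z|^2+2i\re z\right)\ge\tfrac12\arg\left[(1+i\re z)^2\right]=\arctan\re z ,
\]
all the arguments lying in $(0,\pi)$. The arctangent is subadditive on the positive axis, so (\ref{schur}) gives
\begin{equation}\label{boundB}
\psi(k)\ge\arctan\Delta\theta\qquad\text{for every nondecreasing history and every }k .
\end{equation}
At any coupling strength, the rotation thus falls short of $\Delta\theta$ by at most the geometric phase $G(\Delta\theta)$.

Now let the history be arbitrary, with $V\le1/3$. We have $\psi=\sum_j\int_0^1\re[z_j/(1+g^2z_j^2)]\,dg$. Hence $\Delta\theta-\psi=\sum_jh(z_j)$, where
\begin{equation}\label{h}
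h(\rho e^{i\chi})=\int_0^\rho\re\frac{s^2e^{3i\chi}}{1+s^2e^{2i\chi}}\,ds
=\int_0^\rho s^2\cos\chi\;\frac{1+s^2-4\sin^2\chi}{(1+s^2)^2-4s^2\sin^2\chi}\,ds .
\end{equation}
We show that each eigenvalue $z=\rho e^{i\chi}$ obeys $|h(z)|\le\rho^2G(V)/V^2$. Note that $\rho\le V$ by (\ref{schur}).

If $\sin^2\chi\le1/2$, the last fraction in (\ref{h}) lies between $\pm1/(1+s^2)$. The upper limit is immediate, and the lower one is equivalent to $2(1+2s^2)\sin^2\chi\le(1+s^2)^2$. So $|h|\le G(\rho)$. Moreover, $G(\rho)/\rho^2$ increases for $\rho\le1/3$, since $\rho G'-2G\ge\rho^3[(1+\rho^2)^{-1}-2/3]>0$. This proves the claim in the first case.

If $\sin^2\chi>1/2$, we use the fact that $u(\eta_0)=0$ at the complex coupling $g=i/z$. At that coupling, $R=|w|$ must run from $0$ to $\infty$. It is constant between jumps, while across a jump $dw/d\theta=-(1-w)^2/z$. Consequently
\[
\rho\left|\frac{dR}{d\theta}\right|\le\left|e^{i\chi}+R^2e^{-i\chi}\right|+2R\,|\cos\chi|\le\sqrt{1+R^4}+\sqrt2\,R .
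\]
Using the symmetry $R\to1/R$, and $\sqrt{1+R^4}\le1+R^2/2$ for $R\le1$, we get
\[
\frac V\rho\ge\int_0^\infty\frac{dR}{\sqrt{1+R^4}+\sqrt2R}\ge2\int_0^1\frac{dR}{(1+R/\sqrt2)^2}=4-2\sqrt2>\frac76 .
\]
Thus $\rho\le6V/7\le2/7$, and the first form of (\ref{h}) gives
\[
\frac{|h|}{\rho^2}\le\frac{\rho}{3(1-\rho^2)}\le\frac{14V}{45}\le\frac V3-\frac{V^3}5\le\frac{G(V)}{V^2}.
\]
This proves the claim in the second case.

Summing over the eigenvalues with (\ref{schur}), we arrive at
\begin{equation}\label{boundC}
|\psi(k)-\Delta\theta|\le V-\arctan V\qquad\text{for every history with }V\le\tfrac13\text{ and every }k .
\end{equation}
Inequalities (\ref{boundA}), (\ref{boundB}) and (\ref{boundC}) are our second main result. Equality in the last two is approached at any fixed $k$ by a sufficiently rapid monotonic change, so neither can be improved. We have not determined whether (\ref{boundC}) persists for $V>1/3$.

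The range $V\le1/3$, about $19^\circ$, is far wider than the rotation suggested by observation. For a monotonic excursion of $0.3^\circ$, the standard angle is accurate to $5\times10^{-8}$ rad at all frequencies, however abruptly the field moves. The bounds are less informative for a field that oscillates many times, since $V$ can then be large. Equations (\ref{disp}) and (\ref{sumrule}) remain exact in that case.

\section{The Analogue Systems}\label{sec:analogue}

The simplest analogue is a static planar wall. By (\ref{uv}), $A=u_\lambda-v_\lambda$ satisfies
\begin{equation}
\ddot A+(k^2-2\lambda k\dot\theta)A=0 .
\end{equation}
If $\eta$ is read as the coordinate normal to a wall occupying $0\le\eta\le\eta_0$, this is the equation for circularly polarized light of frequency $k$ at normal incidence \cite{Blasi}, with a suitable labeling of the polarizations. Our solution is $e^{-ik\eta}$ for $\eta<0$. It therefore describes a wave incident from $\eta>\eta_0$ with transmission amplitude $1/F(\lambda)$. The transmission probabilities are $\mathcal T_\lambda=1/(1+N_\lambda)$, and the rotation is $\psi$ up to orientation. All the bounds of section \ref{sec:bounds} thus hold for walls of any profile and thickness, and (\ref{sumrule}) becomes
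\begin{equation}
\int_0^\infty\frac{dk}k\,\ln\frac{\mathcal T_-(k)}{\mathcal T_+(k)}=2\pi G(\Delta\theta).
\end{equation}
A smooth wall with $\Delta\theta\ne0$ must therefore act as a helicity filter in some band. This effect is absent both for a sharp interface and in the first Born approximation.

Next consider a homogeneous, nondispersive Tellegen medium,
\begin{equation}
\bm D=\varepsilon\bm E+\alpha\bm H,\qquad\bm B=\mu\bm H+\alpha\bm E .
\end{equation}
We allow $\varepsilon$, $\mu$ and $\alpha$ to be independent, twice continuously differentiable functions of time $t$, with $\mu>0$ and $\varepsilon\mu>\alpha^2$. Define
\begin{equation}
\nu=\sqrt{\varepsilon\mu-\alpha^2},\qquad d\eta=dt/\nu,\qquad\tau=\tau_1+i\tau_2=(\alpha+i\nu)/\mu .
\end{equation}
For a mode on which the curl acts as $\kappa=\lambda k$, Maxwell's equations are $\dot B=-\kappa(D-\tau_1B)/\tau_2$ and $\dot D=\kappa(|\tau|^2B-\tau_1D)/\tau_2$. In terms of $u=(D-\tau^\star B)/\sqrt{\tau_2}$ and $v=(D-\tau B)/\sqrt{\tau_2}$, they read
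\begin{equation}\label{tell}
\dot u=-i\kappa u+\frac{i}{2\tau_2}\left(\dot\tau_1u-\dot\tau^\star v\right),\qquad
\dot v=i\kappa v+\frac{i}{2\tau_2}\left(\dot\tau u-\dot\tau_1v\right).
\end{equation}
Axion electrodynamics is the special path $\tau=2\theta+i$. As before, we take the solution starting from $(u,v)=(1,0)$. The forward wave of positive helicity is multiplied by $u$ at $\kappa=k$. That of negative helicity is the second component of the solution $(v^\star,u^\star)$, and is multiplied by $u^\star$ at $\kappa=-k$.

System (\ref{tell}) obeys (\ref{flux}). Its Riccati equation again has the form $\dot w=2i\kappa w+P$, with $P$ quadratic in $w$ and independent of $\kappa$, so (\ref{large}) holds as well. Replace $\Delta\theta$ by $\Theta=\int d\tau_1/(2\tau_2)$ in the definition of $f$. Then $\ln f=-i\int w\,d\tau^\star/(2\tau_2)=O(1/|\kappa|)$, and (\ref{boundary})--(\ref{disp}) follow with the same replacement.

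At $\kappa=0$ the fields $D$ and $B$ are constant, with $D=\tau(0)B$. Hence
\begin{equation}
u(\eta_0)=\frac{\tau(0)-\tau^\star(\eta_0)}{2i\sqrt{\tau_2(0)\tau_2(\eta_0)}},\qquad
\psi(0)=\arctan\frac{\tau_1(\eta_0)-\tau_1(0)}{\tau_2(\eta_0)+\tau_2(0)} .
\end{equation}
The geodesics of the hyperbolic metric $|d\tau|^2/\tau_2^2$ are vertical lines and semicircles $\tau=x_0+r_0e^{i\sigma}$. Along a semicircle, $d\tau_1/\tau_2=-d\sigma$, and the formula above gives $\psi(0)=-\Delta\sigma/2$. Along a vertical line both quantities vanish. So $\psi(0)$ is the integral of $d\tau_1/(2\tau_2)$ along the geodesic joining the end points, while $\Theta$ is the same integral along the actual path. Equation (\ref{hilbert}) at $\kappa=0$ now yields
\begin{equation}\label{area}
\int_0^\infty\frac{dk}k\,\Lambda(k)=2\pi\left[\Theta-\psi(0)\right]=\pi\oint\frac{d\tau_1}{\tau_2}=\pi\mathcal A .
\end{equation}
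By Stokes' theorem, $\mathcal A$ is the signed hyperbolic area enclosed by the path of the medium and the geodesic that closes it. For the axion path, $\mathcal A=2G(\Delta\theta)$.

The quantity $e^\Lambda$ is the ratio of the two circular intensities in a forward wave that was initially linearly polarized. Within the nondispersive model, (\ref{area}) therefore allows the adiabatic geometric phase to be determined from classical intensity ratios alone, at any speed of modulation.

\begin{thebibliography}{99}
\bibitem{PQ} R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. \textbf{38}, 1440 (1977).
\bibitem{Marsh} D. J. E. Marsh, Phys. Rep. \textbf{643}, 1 (2016).
\bibitem{CFJ} S. M. Carroll, G. B. Field and R. Jackiw, Phys. Rev. D \textbf{41}, 1231 (1990).
\bibitem{HS} D. Harari and P. Sikivie, Phys. Lett. B \textbf{289}, 67 (1992).
\bibitem{Fedderke} M. A. Fedderke, P. W. Graham and S. Rajendran, Phys. Rev. D \textbf{100}, 015040 (2019).
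\bibitem{MK} Y. Minami and E. Komatsu, Phys. Rev. Lett. \textbf{125}, 221301 (2020).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A \textbf{392}, 45 (1984).
\bibitem{SB} J. Samuel and R. Bhandari, Phys. Rev. Lett. \textbf{60}, 2339 (1988).
\bibitem{MS} N. Mukunda and R. Simon, Ann. Phys. (N.Y.) \textbf{228}, 205 (1993).
\bibitem{Pati} A. K. Pati, Ann. Phys. (N.Y.) \textbf{270}, 178 (1998).
\bibitem{Baggio} M. Baggio, V. Niarchos and K. Papadodimas, JHEP \textbf{04}, 062 (2017).
\bibitem{HM} M. Hoseini and M. Mehrafarin, Phys. Lett. B \textbf{797}, 134841 (2019), arXiv:1908.03337.
\bibitem{Cao} Q.-H. Cao, S. Ge, Y. Liu and J.-C. Wang, arXiv:2411.04749.
\bibitem{Gamboa} J. Gamboa and N. Tapia-Arellano, arXiv:2603.03501.
\bibitem{MV} J. I. McDonald and L. B. Ventura, arXiv:1911.10221.
\bibitem{Huang} M. C. Huang and P. Sikivie, Phys. Rev. D \textbf{32}, 1560 (1985).
\bibitem{Ganoulis} N. Ganoulis and M. Hatzis, Mod. Phys. Lett. A \textbf{1}, 409 (1986).
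\bibitem{Blasi} S. Blasi, arXiv:2412.15085.
\bibitem{QHZ} X.-L. Qi, T. L. Hughes and S.-C. Zhang, Phys. Rev. B \textbf{78}, 195424 (2008).
\bibitem{Kaloper} N. Kaloper, arXiv:2605.11065.
\bibitem{AS} M. M. Anber and L. Sorbo, Phys. Rev. D \textbf{81}, 043534 (2010).
\bibitem{JJ} M. Jaulent and C. Jean, Commun. Math. Phys. \textbf{28}, 177 (1972).
\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. \textbf{5}, 280 (1971).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{JP} R. Jost and A. Pais, Phys. Rev. \textbf{82}, 840 (1951).
\bibitem{Tellegen} B. D. H. Tellegen, Philips Res. Rep. \textbf{3}, 81 (1948).
\end{thebibliography}

\end{document}
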